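\documentclass[a4paper,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{notations}{Notations and conventions}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\QCoh}{\operatorname{QCoh}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
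\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}

\title{Derived equivalence does not specialize for Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension at least four,
we construct a smooth projective family of Calabi--Yau manifolds
and a smooth proper family of Calabi--Yau categories over a curve,
which are derived-equivalent away from one point
and have inequivalent fibers over that point.
The new fiber has the Hochschild cohomology groups of a Calabi--Yau manifold
but admits no algebraic versal deformation.
For two families of Calabi--Yau manifolds,
we show that derived equivalence specializes up to direct summands.
\end{abstract}

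\maketitle

\section{Introduction}
By a Calabi--Yau manifold we mean a smooth projective complex variety $Y$
with $\omega_Y \cong \cO_Y$ and $H^i(Y, \cO_Y) = 0$ for $0 < i < \dim Y$.
Morimura proved that, in dimension more than two,
a derived equivalence between such manifolds spreads out
over a neighborhood of the base point in their algebraic versal deformations \cite{Mora}.
So derived equivalence is an open relation on moduli.
To obtain a global statement one needs to know whether it is also closed:
\begin{quote}
\emph{If two smooth proper Calabi--Yau families over a curve
are derived-equivalent away from a point,
are the fibers over that point derived-equivalent?}
\end{quote}
The question refers only to the categories.
It thus makes sense for Calabi--Yau categories,
i.e., smooth proper categories whose Serre functor is a shift,
and it asks whether a family of these can have two different smooth proper limits.
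We do not require the given equivalence to extend,
only that the special fibers be equivalent in some way.
We show that the answer for categories is negative,
even if one of the two families is a family of manifolds.

\begin{thm}[Theorem \ref{thm:main}] \label{thm:mainIntro}
For every $n \geq 4$ there exist a smooth affine curve $T$ with a point $0$,
a smooth projective family $X_T \to T$ of Calabi--Yau manifolds of dimension $n$,
and a Calabi--Yau category $\cC_T$ of dimension $n$ over $T$
with the following properties.
\begin{enumerate}
\item Over $T \setminus \{0\}$ there is a linear equivalence between $\cC_T$ and $\Perf(X_T)$.
\item The fiber $\cC_0$ is not equivalent to $D^b(X_0)$, even as a triangulated category.
More generally, it is not equivalent to $D^b(Y)$
for any smooth projective variety $Y$ with $H^2(Y, \cO_Y) = 0$.
\end{enumerate}
\end{thm}

The two fibers are told apart by the property on which \cite{Mora} is built,
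namely that formal deformations of $X_0$ are effective.

\begin{thm}[Theorem \ref{thm:noneff}] \label{thm:noneffIntro}
The Hochschild homology and cohomology groups of $\cC_0$
have the same dimensions as those of $X_0$.
However, $\cC_0$ has a formal deformation over $\bC[[s]]$
which is not induced by any smooth proper category over $\bC[[s]]$.
In particular, it has no algebraic versal deformation.
\end{thm}

The model for the question is the theorem of Matsusaka--Mumford \cite{MM}
on uniqueness of polarized non-ruled limits,
and its birational counterpart \cite{KT}.
Some hypothesis like the Calabi--Yau condition is necessary:
the surface $\bP^1 \times \bP^1$ specializes both to itself and to the second Hirzebruch surface,
and these are not derived-equivalent by \cite{BO}.
Hu studied specialization of derived categories modulo semiorthogonal decompositions,
with positive results for K3 surfaces and abelian varieties \cite{Hu}.
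Morimura showed that an equivalence of generic fibers
gives equivalences of the fibers over a dense open set \cite{Morb},
and discussed the passage from general to special fibers in \cite{Morc}.
For the two-dimensional Calabi--Yau categories attached to cubic fourfolds,
specialization was recently deduced from a derived Torelli theorem \cite[Theorem 6]{Rep}.
We know of no earlier Calabi--Yau example in which it fails.
As for Theorem \ref{thm:noneffIntro},
non-effective deformations of categories are familiar
from varieties with $H^2(\cO) \neq 0$, such as K3 surfaces \cite{AT, HMS}.
They do not occur for Calabi--Yau manifolds of dimension more than two \cite{Morc},
and the theorem shows that they do occur for smooth limits of their derived categories.

The construction starts with a family $X$ of Calabi--Yau manifolds with two parameters $(s,t)$,
containing two families of flopping curves.
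The commutator $\Gamma$ of the associated spherical twists
is trivial away from the locus $\Sigma$ over which the two kinds of curves meet.
We arrange that the fiber of $\Sigma$ is empty for $t \neq 0$,
that its central fiber has two components forming a loop,
and that the parameter $s$ smooths the central fiber.
We cut $D^b(X_0)$ open and reglue it with monodromy $\Gamma$ around the loop.
In the $t$-direction the loop disappears, and the modification disappears with it.
In the $s$-direction the monodromy survives to all orders.
It forces the ranks of certain $\Ext$ groups to be invariant under $\Gamma$,
whereas they would have to grow if the deformation had a generator.

Regluing along a loop goes back to Hironaka's nonprojective threefolds,
and regluing a derived category by shifts appears in the work of To\"en \cite{Toe},
whose theorem on compact generators we use.
The twists are those of Horja \cite{Hor};
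see \cite{ADM, DW} for their relation to flops and pure braids.
The growth estimate is a simple case of an argument
used by Keating for Dehn twists \cite{Kea}.
The idea of studying a derived category through a nonalgebraic formal deformation
is taken from \cite{HMS}.

Our result does not settle the question when both families consist of projective manifolds,
and it leaves open the case $n = 3$.
For two families of manifolds we prove a weaker positive statement in every dimension:
the special fibers are related by a pair of adjoint functors
whose composites contain the identity functors as direct summands
(Proposition \ref{prop:retract}).

\begin{notations}
The ground field is $\bC$, except in Section \ref{sec:partners}.
All functors are derived.
For a noetherian scheme $Z$, a $Z$-linear category is
a small idempotent-complete stable $\infty$-category with an action of $\Perf(Z)$;
see \cite{Per} for the formalism.
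Over an affine base this is the same as a dg category up to Morita equivalence.
We write $\QCoh$ for the unbounded derived $\infty$-category of quasi-coherent sheaves.
A category over a ring $\Lambda$ is \emph{proper}
if its complexes $\RHom(E,F)$ are perfect over $\Lambda$.
It is \emph{smooth} if the identity is a compact object
among the $\Lambda$-linear colimit-preserving endofunctors of its ind-completion.
It is \emph{Calabi--Yau of dimension $n$} if it is smooth and proper
and its Serre functor over $\Lambda$ is isomorphic to $[n]$.
A set of objects \emph{generates} a small category
if every object is obtained from it by finitely many shifts, cones and direct summands.
\end{notations}

\section{A smooth projective family} \label{sec:family}
In this section we construct the two-parameter family
and describe its flopping curves.
We fix $n \geq 4$ and put $d = n - 3$.

\subsection{Construction}
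Let $P = \bP^1 \times \bP^3 \times \bP^d$,
with coordinates $x_0, x_1$ and $y_0, \ldots, y_3$ on the first two factors.
Let $S$ be an affine open neighborhood of the origin $0$ in $\Spec \bC[s,t]$,
which we will shrink finitely many times.
Choose general quadratic forms $g, g'$ in $y_1, y_2, y_3$,
a general cubic form $c$ and a general quartic form $r$ in $y_0, \ldots, y_3$,
and the equation $h$ of a smooth hypersurface of degree $d+1$ in $\bP^d$.
On $P \times S$ consider the sections
\begin{align*}
u = x_0 y_0 + x_1 y_1, \quad
\ell_1 = x_1, \quad
\ell_2 = x_1 - t x_0, \quad
\ell_3 = g g' + y_0 c + s r, \quad
\ell_4 = h.
\end{align*}
Let $N \subset P \times S$ be the divisor $u = 0$,
and let $H_i \subset N$ be the divisor $\ell_i = 0$.

\begin{lem} \label{lem:snc}
After shrinking $S$, the schemes $N$ and $H_i$ are smooth over $S$,
and $H_1 + \cdots + H_4$ is a simple normal crossing divisor on the total space $N$.
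\end{lem}
\begin{proof}
Both conditions are open and $P$ is proper,
so it is enough to check them at points over $0$.
The variety $N$ is the product of $\bP^d \times S$
with the blow-up of $\bP^3$ along the line $y_0 = y_1 = 0$.
The divisors $H_1$ and $H_2$ are the preimages of sections
under the smooth morphism $N \to \bP^1 \times S$.
The quartic surface $g g' + y_0 c = 0$ is smooth
away from the curve $y_0 = g g' = 0$ by Bertini's theorem.
It is smooth along this curve because $c$ does not vanish at its four nodes.
It meets the line in four distinct points, so its preimage in the blow-up is smooth.
Hence $H_3$ is smooth over $S$, and so is $H_4$.

Over $0$ the divisors $H_1$ and $H_2$ have the same points.
Their intersection is the scheme $x_1 = y_0 = t = 0$,
which is smooth of codimension two in $N$.
On it $H_3$ cuts out the divisor $g g' + s r = 0$,
which is smooth along $s = 0$ because $r$ does not vanish at the four nodes.
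Finally, $H_4$ is pulled back from the factor $\bP^d$,
which the other equations do not involve.
\end{proof}

Blow up $P \times S$ along $H_1$.
The strict transform of $N$ is isomorphic to $N$.
Blow up the copy of $H_2$ inside it, and continue in the same way with $H_3$ and $H_4$.
The result $\widetilde{P}$ is smooth and projective over $S$.
If $e_i$ is the equation of the total transform of the $i$-th exceptional divisor, then
\begin{align*}
u = \tilde{u} e_1 e_2 e_3 e_4, \qquad \ell_i = \tilde{\ell}_i e_i,
\end{align*}
and $\tilde{u}$ has no common zero with any $\tilde{\ell}_i$.
For a general section $v$ of the very ample line bundle $\cO_P(1, 3, d+1)$, put
\begin{align*}
Z = \{ u v = \ell_1 \ell_2 \ell_3 \ell_4 \} \subset P \times S, \qquad
X = \{ \tilde{u} v = \tilde{\ell}_1 \tilde{\ell}_2 \tilde{\ell}_3 \tilde{\ell}_4 \}
\subset \widetilde{P}.
\end{align*}
Both are relative anticanonical divisors.
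Let $f \colon X \to Z$ be the projection,
and let $W \subset P \times S$ be the locus $u = v = 0$.

\begin{lem} \label{lem:CY}
After shrinking $S$, the following hold.
\begin{enumerate}
\item The morphism $X \to S$ is a smooth projective family
of Calabi--Yau manifolds of dimension $n$,
the morphism $Z \to S$ is flat,
and $\omega_{X/S}$ and $\omega_{Z/S}$ are trivial.
\item At each point of $W$, those of $u, v, \ell_1, \ldots, \ell_4$ which vanish
are part of a system of local coordinates on $P \times S$.
\item The morphism $f$ is an isomorphism over $Z \setminus W$.
The scheme $Z$ is a normal variety,
and so is its restriction to any smooth connected curve in $S$.
\end{enumerate}
\end{lem}
\begin{proof}
On the fiber $\widetilde{P}_0$,
the sections $\tilde{u} v$ for varying $v$
and the section $\tilde{\ell}_1 \cdots \tilde{\ell}_4$
span a linear system without base points.
So $X_0$ is smooth by Bertini's theorem,
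and we may assume that $X$ is smooth and $Z$ is flat over $S$.
The dualizing sheaves are trivial by adjunction.
The fibers of $\widetilde{P}$ are rational varieties of dimension $n+1$,
so the cohomology of their canonical bundles is concentrated in degree $n+1$.
Hence an anticanonical divisor is connected and has $H^i(\cO) = 0$ for $0 < i < n$.
This proves (1).

For (2), stratify the fibers over $0$ of $N$ and of all intersections of the $H_i$
by smooth locally closed subsets.
A general $v$ is transverse to all strata, and we conclude by Lemma \ref{lem:snc}.

Being smooth and connected, $X$ is the strict transform of $Z$.
Where $u \neq 0$ nothing is blown up.
Where $v \neq 0$ we have $u = \ell_1 \cdots \ell_4 / v$ on $Z$,
so each successive center restricts to a Cartier divisor.
Thus $f$ is an isomorphism over $Z \setminus W$.
The set $Z \cap W$ has codimension two in the fiber $Z_0$,
and so we may assume this for every fiber.
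Normality follows from Serre's criterion.
\end{proof}

\subsection{Flopping curves}
Near a point of $Z \cap W$, trivialize the line bundles
so that the $\ell_j$ which do not vanish there are equal to $1$.
By Lemma \ref{lem:CY}(2), computing the blow-ups shows that $X$ is covered by four charts.
The $i$-th chart is obtained by adjoining functions $a_i, b_i$ with
\begin{align} \label{eq:charts}
a_i b_i = \ell_i, \qquad
u = a_i \ell_1 \cdots \ell_{i-1}, \qquad
v = b_i \ell_{i+1} \cdots \ell_4.
\end{align}
Consecutive charts are glued by
\begin{align} \label{eq:transition}
a_{i+1} = b_i^{-1}, \qquad \ell_i = b_i a_i, \qquad b_{i+1} = b_i \ell_{i+1}.
\end{align}

For $i = 1, 2$ let
\begin{align*}
\Sigma_i = \{ u = v = \ell_i = \ell_{i+1} = 0 \} \subset Z.
\end{align*}
This scheme is smooth over $\bC$ and has codimension three in $Z$.
Let $E_i \subset X$ be given by $a_i = \ell_{i+1} = 0$ in the $i$-th chart
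and by $b_{i+1} = \ell_i = 0$ in the next one.
By \eqref{eq:transition} it is a $\bP^1$-bundle $q_i \colon E_i \to \Sigma_i$,
and its normal bundle $\cN_i$ restricts to $\cO(-1)^{\oplus 2}$ on every fiber.

The scheme $\Sigma = \Sigma_1 \cap \Sigma_2$ is a smooth divisor
in both $\Sigma_1$ and $\Sigma_2$.
The varieties $E_1$ and $E_2$ meet only in the second chart, where
\begin{align*}
E_1 = \{ b_2 = \ell_1 = 0 \}, \qquad E_2 = \{ a_2 = \ell_3 = 0 \}.
\end{align*}
So they meet transversally, and $E_1 \cap E_2$ maps isomorphically onto $\Sigma$.

The equations $u = \ell_1 = \ell_2 = 0$ amount to $x_1 = y_0 = t = 0$. Therefore
\begin{align} \label{eq:Sigma}
\Sigma = \{ g g' + s r = v = 0 \} \subset \bP^2 \times \bP^d \times \{ t = 0 \}.
\end{align}
Its fiber over $0$ is $A \cup B$, where
\begin{align*}
A = \{ g = v = 0 \}, \qquad B = \{ g' = v = 0 \}.
\end{align*}
Each of $A$ and $B$ is a general very ample divisor in $\bP^1 \times \bP^d$.
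Since $d \geq 1$, both are smooth and irreducible of dimension $d$.
The intersection $A \cap B$ maps onto the four points $g = g' = 0$ of $\bP^2$.
We fix a decomposition
\begin{align} \label{eq:loop}
A \cap B = Q \sqcup Q'
\end{align}
into two nonempty closed subsets.
This is the loop mentioned in the introduction.

\section{Regluing of derived categories}
We now define an autoequivalence of $\Perf(X)$ which is trivial away from $\Sigma$,
estimate its growth,
and use it to modify the derived categories of the fibers with $s = 0$.

\subsection{A commutator of spherical twists}
Let $j_i \colon E_i \to X$ be the inclusion and consider the $Z$-linear functor
\begin{align*}
F_i = j_{i*} q_i^* \colon \Perf(\Sigma_i) \to \Perf(X).
\end{align*}
Its left and right adjoints are
\begin{align*}
F_i^L = q_{i*} \left( j_i^*(-) \otimes \omega_{q_i} \right)[1], \qquad
F_i^R = q_{i*} \left( j_i^*(-) \otimes \det \cN_i \right)[-2].
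\end{align*}
Write $\det \cN_i = \omega_{q_i} \otimes q_i^* \cM_i$ for a line bundle $\cM_i$ on $\Sigma_i$.
The functor $F_i^R F_i$ has a filtration
whose graded pieces are the tensor products with $q_{i*} \wedge^p \cN_i [-p]$ for $p = 0, 1, 2$.
These complexes are $\cO$, $0$ and $\cM_i[-3]$.
Hence the cone of the unit $\id \to F_i^R F_i$ is the equivalence $- \otimes \cM_i[-3]$,
and $F_i^R \cong F_i^L \otimes \cM_i[-3]$.
These two conditions say that $F_i$ is spherical.
They imply that
\begin{align*}
\Theta_i = \Cone \left( F_i F_i^R \to \id \right)
\end{align*}
is an autoequivalence \cite{AL, Mea}.
It is $Z$-linear, it is the identity over $Z \setminus \Sigma_i$, and
\begin{align} \label{eq:shift}
\Theta_i F_i \cong F_i \left( - \otimes \cM_i \right)[-2].
\end{align}
We put
\begin{align*}
\Gamma = \Theta_2^{-1} \Theta_1^{-1} \Theta_2 \Theta_1.
\end{align*}
We use the same letters for the extensions of these functors to $\QCoh(X)$
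and for their base changes.

\begin{lem} \label{lem:hartogs}
Let $O$ be a normal variety and $\cD$ a presentable $\QCoh(O)$-linear category.
Assume that, Zariski locally on $O$,
it is the category $\QCoh$ of a variety which is proper and birational over the base.
Let $\Psi$ be a linear colimit-preserving endofunctor of $\cD$
which is locally isomorphic to the identity.
If $\Psi \cong \id$ away from a closed subset of codimension at least two,
then $\Psi \cong \id$.
\end{lem}
\begin{proof}
Let $Y \to O'$ be such a local model.
By \cite{BFN}, the linear colimit-preserving endofunctors of $\QCoh(Y)$
are the quasi-coherent complexes on the derived fiber product $Y \times_{O'} Y$.
The identity corresponds to the structure sheaf of the diagonal,
which lies in the heart of the standard t-structure.
Its space of endomorphisms is therefore the discrete set
$H^0(Y, \cO_Y) = H^0(O', \cO_{O'})$.
It follows that the isomorphisms $\id \to \Psi$ form a torsor under $\cO_O^\times$.
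A line bundle on a normal variety which is trivial outside codimension two is trivial.
\end{proof}

The commutator $\Gamma$ is isomorphic to the identity
over $Z \setminus \Sigma_1$ and over $Z \setminus \Sigma_2$.
By the lemma we can fix an isomorphism
\begin{align} \label{eq:triv}
\Gamma \cong \id \quad \text{over } Z \setminus \Sigma.
\end{align}

\subsection{Growth}
For a point $z$ of $\Sigma$ with values in a field,
let $C_{i,z}$ be the fiber of $q_i$ over $z$.
For $G \in \Perf(X)$ put
\begin{align*}
\delta_i(G, z) = \sum_p \dim H^p \left( C_{i,z}, G^\vee |_{C_{i,z}} \right).
\end{align*}

\begin{lem} \label{lem:growth}
There is a line bundle $L$ on $X$ such that
$\delta_1(\Gamma^k L, z) \geq 4k + 1$
for all $k \geq 0$ and all points $z$ of $\Sigma$.
\end{lem}
\begin{proof}
The function $\delta_1(G, -)$ is constructible on $\Sigma$,
so it suffices to treat closed points.
Fix one and drop it from the notation.
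Then $\delta_i(G)$ is the total dimension of $\Ext^*(G, \cO_{C_i})$,
and $\cO_{C_i} = F_i(\cO_z)$.
By \eqref{eq:shift} we have
\begin{align} \label{eq:same}
\delta_i(\Theta_i^{\pm 1} G) = \delta_i(G).
\end{align}

Let $\{ i, i' \} = \{ 1, 2 \}$,
and let $\iota_i \colon \Sigma \to \Sigma_i$ be the inclusion.
Since $E_1$ and $E_2$ meet transversally along a copy of $\Sigma$,
base change gives
\begin{align*}
F_i^R F_{i'} \cong
\iota_{i*} \left( \iota_{i'}^*(-) \otimes \det \cN_i |_\Sigma \right)[-2].
\end{align*}
As $\Sigma$ is a smooth divisor in $\Sigma_{i'}$,
the Koszul resolution shows that $\iota_{i'}^* \cO_z \cong \cO_z \oplus \cO_z[1]$.
We obtain an exact triangle
\begin{align*}
\cO_{C_i}[-1] \oplus \cO_{C_i}[-2] \to \cO_{C_{i'}} \to \Theta_i \cO_{C_{i'}}.
\end{align*}
Applying $\Ext^*(G, -)$ and $\Ext^*(\Theta_i G, -)$ to it and using \eqref{eq:same}, we find
\begin{align} \label{eq:convex}
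\delta_{i'}(\Theta_i^{\pm 1} G) + \delta_{i'}(G) \geq 2 \delta_i(G).
\end{align}

Let $L$ be the ideal sheaf $(u, \ell_1 \ell_2) \cO_X = (e_1 e_2) \cO_X$, which is invertible.
The ratio of its two generators is $\ell_1 \ell_2 / u = b_2$ by \eqref{eq:charts}.
This function is zero on $C_1$ and is a coordinate on $C_2$.
So $L$ has degree $0$ on $C_1$ and degree $1$ on $C_2$,
which gives $\delta_1(L) = 1$ and $\delta_2(L) = 0$.

Starting from $G_0 = L$, define $G_1, G_2, \ldots$ by applying
$\Theta_1, \Theta_2, \Theta_1^{-1}, \Theta_2^{-1}$ cyclically,
so that $G_{4k} = \Gamma^k L$.
Put $\lambda_j = \delta_1(G_j)$ for odd $j$ and $\lambda_j = \delta_2(G_j)$ for even $j$.
By \eqref{eq:same}, for $j \geq 1$ one may replace $G_j$ by $G_{j-1}$ in this definition.
Thus $\lambda_0 = 0$ and $\lambda_1 = 1$,
and \eqref{eq:convex} reads $\lambda_{j+1} + \lambda_{j-1} \geq 2 \lambda_j$.
Hence $\lambda_j \geq j$, and $\delta_1(\Gamma^k L) = \lambda_{4k+1} \geq 4k+1$.
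\end{proof}

\subsection{The reglued category}
Let $S'$ be a noetherian affine $S$-scheme on which $s$ is nilpotent.
For an open subset $O \subset Z_{S'}$ we write $X_O$ for its preimage in $X_{S'}$.
We denote the preimages of $A, B, Q, Q'$ in $Z_{S'}$ by the same letters.
By \eqref{eq:Sigma}, the preimage of $\Sigma$ is $A \cup B$ as a set.
The open subsets
\begin{align*}
U = Z_{S'} \setminus Q, \qquad V = Z_{S'} \setminus Q'
\end{align*}
cover $Z_{S'}$, and by \eqref{eq:loop} we have
\begin{align*}
U \cap V = (Z_{S'} \setminus B) \cup (Z_{S'} \setminus A).
\end{align*}
Linear functors form a Zariski sheaf.
So we can use \eqref{eq:triv} to glue the functor $\Gamma$ over $Z_{S'} \setminus B$
to the identity over $Z_{S'} \setminus A$.
This gives a linear autoequivalence $\Gamma_A$ of $\QCoh(X_{U \cap V})$.

Let $\cD_{S'}$ be the fiber product of $\QCoh(X_U)$ and $\QCoh(X_V)$
over $\QCoh(X_{U \cap V})$,
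where the first restriction functor is composed with $\Gamma_A$.
Its objects are triples
\begin{align} \label{eq:triple}
G \in \QCoh(X_U), \qquad G' \in \QCoh(X_V), \qquad
\Gamma_A \left( G |_{U \cap V} \right) \cong G' |_{U \cap V}.
\end{align}
It is linear over $Z_{S'}$,
and its restrictions to $U$ and $V$ are $\QCoh(X_U)$ and $\QCoh(X_V)$.
Let
\begin{align*}
\cC_{S'} \subset \cD_{S'}
\end{align*}
be the full subcategory of triples for which $G$ and $G'$ are perfect.

\begin{prop} \label{prop:smooth}
The category $\cC_{S'}$ is smooth and proper over $S'$,
and its formation commutes with base change in $S'$.
\end{prop}
\begin{proof}
Compactness of an object in a linear category can be checked on a finite open cover.
So $\cC_{S'}$ is the category of compact objects of $\cD_{S'}$.
By \cite[Theorem 0.2]{Toe}, a presentable linear category
over a quasi-compact and quasi-separated scheme
has a compact generator if it has one locally.
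Hence $\cD_{S'}$ is the ind-completion of $\cC_{S'}$.
Base change along an affine morphism amounts to taking modules over an algebra,
so it commutes with the fiber product defining $\cD_{S'}$.
Passing to compact objects gives the assertion on base change.

For $E, F \in \cC_{S'}$, the complex $\RHom(E, F)$ is the complex of global sections
of the relative $\Hom$ object $\cHom(E, F) \in \QCoh(Z_{S'})$.
Over $U$ and over $V$ this object is the direct image under $f$ of a perfect complex.
So it has bounded coherent cohomology,
and it has finite Tor-dimension over $S'$ because $X_{S'}$ is flat.
Since $Z_{S'}$ is projective, $\RHom(E,F)$ is perfect.

The $S'$-linear colimit-preserving endofunctors of $\cD_{S'}$
form a category linear over $Z_{S'} \times_{S'} Z_{S'}$.
Its restriction to $U \times_{S'} U$ is $\QCoh(X_U \times_{S'} X_U)$.
There the identity functor becomes the structure sheaf of the diagonal,
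which is perfect since $X_U$ is smooth over $S'$.
The same holds over $V \times_{S'} V$.
Being $Z_{S'}$-linear, the identity functor restricts to zero
on the complement of the diagonal of $Z_{S'}$.
These three open sets cover the product, so the identity is compact.
\end{proof}

Let $T \subset S$ be the curve $s = 0$.

\begin{prop} \label{prop:serre}
The category $\cC_T$ is Calabi--Yau of dimension $n$ over $T$.
\end{prop}
\begin{proof}
Write $\mathbb{D}$ for duality on $Z_T$ with values in $\cO_{Z_T}$.
The category $\cD_T$ is identified with the category of $Z_T$-linear exact functors
$\cC_T^{\mathrm{op}} \to \QCoh(Z_T)$.
So the formula
\begin{align*}
\cHom(F, \mathsf{S} E) = \mathbb{D} \cHom(E, F), \qquad E, F \in \cC_T,
\end{align*}
defines a $Z_T$-linear colimit-preserving endofunctor $\mathsf{S}$ of $\cD_T$,
compatibly with restriction to open subsets.
By Lemma \ref{lem:CY}(1) we have $f^! \cO_{Z_T} \cong \cO_{X_T}$.
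Grothendieck duality for $f$ thus gives $\mathsf{S} \cong \id$ over $U$ and over $V$.
The variety $Z_T$ is normal and the complement of $U$ has codimension at least two.
Hence $\mathsf{S} \cong \id$ by Lemma \ref{lem:hartogs}.
The relative dualizing complex of $Z_T \to T$ is $\cO_{Z_T}[n]$,
so taking global sections gives functorial isomorphisms
$\RHom(F, E[n]) \cong \RHom(E, F)^\vee$.
\end{proof}

\section{Generators of formal deformations}
This section provides the invariant which separates $\cC_0$ from $D^b(X_0)$.
We put $R = \bC[[s]]$ and $R_m = R / (s^{m+1})$.

\subsection{Formal objects}
A \emph{formal deformation} of a smooth proper category $\cA_0$ over $\bC$
is a sequence of smooth proper categories $\cA_m$ over $R_m$
with equivalences $\cA_{m+1} \otimes_{R_{m+1}} R_m \simeq \cA_m$.
It is \emph{effective} if it is obtained by base change from a smooth proper category over $R$.
Its category of formal objects is
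\begin{align*}
\widehat{\cA} = \varprojlim \cA_m.
\end{align*}
For a noetherian $s$-adically complete ring $\Lambda$ one has
\begin{align} \label{eq:complete}
\Perf(\Lambda) \simeq \varprojlim \Perf \left( \Lambda / (s^{m+1}) \right)
\end{align}
by \cite[Lemma 4.2]{Bha}.
In particular, for $E, F \in \widehat{\cA}$ the complex $\RHom(E, F)$ is perfect over $R$,
and its derived fiber is $\RHom(E_0, F_0)$.

\begin{lem} \label{lem:effective}
If the formal deformation is effective, then $\widehat{\cA}$ is generated by one object.
\end{lem}
\begin{proof}
Let $\cA$ be a smooth proper category over $R$ which induces it.
A module over a smooth proper category is perfect
if and only if its values are perfect over the base ring \cite{TV}.
So $\cA$ and $\cA_m$ are the categories of $R$-linear functors
from $\cA^{\mathrm{op}}$ to $\Perf(R)$ and $\Perf(R_m)$ respectively.
By \eqref{eq:complete} we get $\widehat{\cA} \simeq \cA$.
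A smooth proper category has a generator,
since its diagonal bimodule is built from finitely many representable bimodules.
\end{proof}

\begin{lem} \label{lem:geometric}
Assume that $\cA_0$ is equivalent, as a triangulated category, to $D^b(Y)$
for a smooth projective variety $Y$ with $H^2(Y, \cO_Y) = 0$.
Then for every formal deformation of $\cA_0$
the category $\widehat{\cA}$ is generated by a countable set of objects.
\end{lem}
\begin{proof}
Identify $\cA_0$ with $D^b(Y)$ and fix an ample line bundle $\cO(1)$.
The moduli stack of objects in a smooth proper category
has tangent complex $\RHom(E, E)[1]$ at $E$ \cite{TV}.
So the obstruction to lifting an object $E_m \in \cA_m$ to $\cA_{m+1}$
lies in $\Ext^2(E_0, E_0)$.
Since $H^2(Y, \cO_Y) = 0$,
each $\cO(-i)$ lifts to an object $L_i \in \widehat{\cA}$.
We show that these objects generate.

Let $F \in \widehat{\cA}$, and suppose that $\cH^j(F_0) = 0$ for $j > a$.
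For $i \gg 0$ the sheaf $\cH^a(F_0)(i)$ is globally generated and
\begin{align*}
\Ext^j(\cO(-i), F_0) = H^0 \left( Y, \cH^j(F_0)(i) \right) \quad \text{for all } j.
\end{align*}
The minimal free complex representing $\RHom(L_i, F)$ then lies in degrees at most $a$.
So $\Ext^a(L_i, F)$ surjects onto $\Ext^a(\cO(-i), F_0)$.
Hence there is a morphism from a finite direct sum of copies of $L_i[-a]$ to $F$
whose cone $F'$ satisfies $\cH^j(F'_0) = 0$ for $j > a - 1$.

Repeating this, for any $b$ we obtain an exact triangle
\begin{align*}
E \to F \to F''
\end{align*}
in which $E$ is generated by the $L_i$ and $\cH^j(F''_0) = 0$ for $j > b$.
The $\Ext$ groups of coherent sheaves on $Y$ vanish in degrees above $\dim Y$.
So if $b$ is small enough, depending only on $F_0$,
then $\Ext^j(F_0, F''_0) = 0$ for all $j \geq 0$.
Then $\Hom(F, F'') = 0$, and $F$ is a direct summand of $E$.
\end{proof}

\subsection{Smoothing the loop}
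Regard $\Spec R$ as an $S$-scheme by setting $t = 0$.
By Proposition \ref{prop:smooth}, the categories $\cC_m = \cC_{\Spec R_m}$
form a formal deformation of the fiber $\cC_0$ of $\cC_T$.

\begin{prop} \label{prop:uncountable}
The category $\widehat{\cC} = \varprojlim \cC_m$
is not generated by any countable set of objects.
\end{prop}
\begin{proof}
For $E, F \in \widehat{\cC}$,
let $\rho(E, F)$ be the sum of the ranks of the $R$-modules $\Ext^j(E, F)$.
Given a countable set $\mathcal{G}$ of objects,
we will find objects $J$ and $M_0, M_1, \ldots$ such that
$\rho(G, M_k)$ is independent of $k$ for every $G \in \mathcal{G}$,
while $\rho(J, M_k)$ is unbounded.
This suffices, because the objects $E$ for which $\rho(E, M_k)$ is bounded in $k$
are closed under shifts, cones and direct summands.

\smallskip
\emph{Step 1: generic ranks.}
Let $\widehat{\Sigma}$ be the formal completion of the smooth scheme $\Sigma$ along $s = 0$.
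Its underlying space is $A \cup B$.
Let $\Spf \Lambda \subset \widehat{\Sigma}$ be a nonempty connected affine open subset.
The ring $\Lambda$ is the completion of a regular ring and has no nontrivial idempotents,
so it is a regular domain.
By \eqref{eq:complete}, a perfect complex $K$ on $\Spf \Lambda$
is a perfect complex of $\Lambda$-modules.
Let $\beta(K)$ be the sum of the ranks of its cohomology modules.
Restriction to a smaller open subset of the same kind is a flat homomorphism of domains,
so it does not change $\beta$.
Therefore $\beta(K)$ is well defined for a perfect complex $K$
on any nonempty connected open subset of $\widehat{\Sigma}$,
and it can be computed near any point.

\smallskip
\emph{Step 2: invariance under the monodromy.}
An object $G \in \widehat{\cC}$ consists of compatible triples $(G_m, G'_m, \cong)$
as in \eqref{eq:triple}.
Let $q$ be the restriction of the $\bP^1$-bundle $q_1$
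to the subscheme $s^{m+1} = 0$ of $\Sigma$.
Since $t$ vanishes on $\Sigma$,
the total space of $q$ is a closed subscheme of $X_{R_m}$.
For $k \geq 0$, restrict $(\Gamma^k G_m)^\vee$ to this subscheme and apply $q_*$.
As $m$ varies, we obtain a perfect complex $K_k(G)$ on $\widehat{\Sigma} \setminus Q$.
In the same way $(\Gamma^k G'_m)^\vee$ gives
a perfect complex $K'_k(G)$ on $\widehat{\Sigma} \setminus Q'$.

The open set $\widehat{\Sigma} \setminus Q$ is connected,
because $A \setminus Q$ and $B \setminus Q$ are irreducible and meet in $Q'$.
Likewise $\widehat{\Sigma} \setminus Q'$ is connected.
By the definition of $\Gamma_A$ we have
\begin{align*}
K'_k(G) \cong K_k(G) \ \text{ along } B \setminus A, \qquad
K'_k(G) \cong K_{k+1}(G) \ \text{ along } A \setminus B.
\end{align*}
Step 1 now gives
\begin{align} \label{eq:invariant}
\beta(K_k(G)) = \beta(K'_k(G)) = \beta(K_{k+1}(G)).
\end{align}

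\smallskip
\emph{Step 3: a very general section.}
Fix a closed point $z \in A \setminus B$
and a connected affine neighborhood $\Spf \Lambda$ of $z$ in $\widehat{\Sigma} \setminus Q$.
For each $G \in \mathcal{G}$ and $k \geq 0$,
choose a nonzero $\varphi_{G,k} \in \Lambda$
such that the cohomology modules of $K_k(G)$ become free after inverting it.
The fiber of $\Sigma$ over $s = 0$ is smooth at $z$, so we have a flat inclusion
\begin{align*}
\Lambda \subset \widehat{\cO}_{\Sigma, z} \cong R[[w_1, \ldots, w_d]].
\end{align*}
The sections $p \colon \Spec R \to \Sigma$ through $z$
correspond to the points of the complete metric space $(sR)^d$.
The zero set of a nonzero power series is closed and nowhere dense in this space.
By Baire's theorem there is a section $p$ with $p^* \varphi_{G,k} \neq 0$ for all $G$ and $k$.
Then the cohomology of $p^* K_k(G)$ has total rank $\beta(K_k(G))$ over $R$.

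\smallskip
\emph{Step 4: the test objects.}
Let $C \subset X_R$ be the pullback of the $\bP^1$-bundle $q_1$ along $p$.
We also regard $p$ as a section of $P \times \Spec R \to \Spec R$,
with structure sheaf $\cO_p$,
and we let $\pi \colon X_R \to P \times \Spec R$ be the projection.
With $L$ as in Lemma \ref{lem:growth}, put
\begin{align*}
M_k = \Gamma^{-k} \cO_C, \qquad J = L \otimes \pi^* \cO_p.
\end{align*}
These are perfect complexes on $X_R$.
Since $\Gamma$ is $Z$-linear,
their restrictions to $X_{R_m}$ are supported over the point $z \in U$.
Restricting them to $X_U$ and extending by zero,
we regard them as objects of $\widehat{\cC}$.
Morphisms into such objects can be computed over $U$.

For $G \in \mathcal{G}$, base change for $q$ gives
\begin{align*}
\RHom(G, M_k)
\cong \varprojlim \RHom \left( \Gamma^k G_m, \cO_C \otimes_R R_m \right)
\cong p^* K_k(G).
\end{align*}
So $\rho(G, M_k) = \beta(K_k(G))$, which is independent of $k$ by \eqref{eq:invariant}.
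On the other hand $\pi$ factors through $Z_R$,
so $\Gamma^k J \cong \Gamma^k L \otimes \pi^* \cO_p$. Hence
\begin{align*}
\RHom(J, M_k) \cong
\RHom \left( \Gamma^k L |_C, \cO_C \right) \otimes_R (p^* \cO_p)^\vee.
\end{align*}
The cohomology of $p^* \cO_p$ is the exterior algebra of the conormal module of the section,
which is free of rank $2^{n+1}$.
If $\eta$ is the generic point of $\Spec R$, then Lemma \ref{lem:growth} gives
\begin{align*}
\rho(J, M_k) = 2^{n+1} \delta_1 \left( \Gamma^k L, p(\eta) \right) \geq 2^{n+1}(4k + 1).
\end{align*}
This is unbounded, as required.
\end{proof}

\section{Proof of the main theorem}
We compare the two directions in $S$.
The curve $T = \{ s = 0 \}$ carries the families $X_T$ and $\cC_T$,
and the direction $t = 0$ carries the formal deformation $(\cC_m)$ of their fiber $\cC_0$.

\begin{thm} \label{thm:main}
The morphism $X_T \to T$ is a smooth projective family of Calabi--Yau manifolds of dimension $n$,
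and $\cC_T$ is a Calabi--Yau category of dimension $n$ over $T$.
Over $T \setminus \{0\}$ the categories $\cC_T$ and $\Perf(X_T)$ are linearly equivalent.
The triangulated category $\cC_0$ is not equivalent to $D^b(Y)$
for any smooth projective variety $Y$ with $H^2(Y, \cO_Y) = 0$.
In particular, it is not equivalent to $D^b(X_0)$.
\end{thm}
\begin{proof}
The first sentence is Lemma \ref{lem:CY} and Proposition \ref{prop:serre}.
By Proposition \ref{prop:smooth},
the base change of $\cC_T$ to $S' = T \setminus \{0\}$ is $\cC_{S'}$.
Over $S'$ the sets $A$ and $B$ are empty, so that $U = V = Z_{S'}$.
Hence $\cC_{S'} \simeq \Perf(X_{S'})$.
If $\cC_0$ were equivalent to $D^b(Y)$ with $Y$ as in the statement,
then $\widehat{\cC}$ would be countably generated by Lemma \ref{lem:geometric}.
This contradicts Proposition \ref{prop:uncountable}.
\end{proof}

By an \emph{algebraic versal deformation} of $\cC_0$
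we mean a smooth proper category over an affine scheme $M$ of finite type,
with fiber $\cC_0$ at a closed point, which is formally versal there.
That is, if a deformation over an artinian ring is induced by a morphism to $M$,
then every extension of it over a larger artinian ring
is induced, compatibly, by an extension of that morphism.

\begin{thm} \label{thm:noneff}
For all $i$ we have
\begin{align*}
\dim \HH_i(\cC_0) = \dim \HH_i(X_0), \qquad \dim \HH^i(\cC_0) = \dim \HH^i(X_0).
\end{align*}
The formal deformation $(\cC_m)$ is not effective,
and $\cC_0$ has no algebraic versal deformation.
\end{thm}
\begin{proof}
In characteristic zero, the Hochschild homology modules of a smooth proper category over a ring
are finitely generated projective and commute with base change \cite{Mat}.
Applied to $\cC_T$ and $\Perf(X_T)$, which agree away from $0$,
this gives the first equality.
The second follows since $\HH^i \cong \HH_{n-i}$ for a Calabi--Yau category of dimension $n$.

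The deformation $(\cC_m)$ is not effective
by Lemma \ref{lem:effective} and Proposition \ref{prop:uncountable}.
Suppose that there is an algebraic versal deformation over $M$.
Then $(\cC_m)$ is induced by compatible morphisms $\Spec R_m \to M$.
They define a morphism $\Spec R \to M$,
and the pullback along it shows that $(\cC_m)$ is effective, a contradiction.
\end{proof}

\begin{rmk}
This failure of effectivity is not caused by the loss of an ample line bundle,
as it is for K3 surfaces.
The categories $\cC_m$ are linear over the truncations of the projective $R$-scheme $Z_R$.
They agree with $\Perf(X_{R_m})$ away from the subset $A \cup B$,
which has codimension three in $Z_0$.
\end{rmk}

\begin{rmk}
There is no conflict with the theorem of Blanc--Katzarkov--Pandit \cite{BKP}
on compact generators of formal deformations.
That theorem concerns large $s$-complete categories,
in which generation can be tested modulo $s$.
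It does not provide a generator of $\widehat{\cC}$ in our sense.
\end{rmk}

\section{Limits of Fourier--Mukai partners} \label{sec:partners}
We end with what we can prove when both families are geometric.
In this section $\Lambda$ is an arbitrary discrete valuation ring.

\begin{prop} \label{prop:retract}
Let $Y$ and $Y'$ be smooth projective schemes over $\Lambda$
with geometrically connected fibers and trivial relative canonical bundles.
Assume that their generic fibers are derived-equivalent over the fraction field.
Then there are integral functors
\begin{align*}
\Phi_0 \colon D^b(Y_0) \to D^b(Y'_0), \qquad \Psi_0 \colon D^b(Y'_0) \to D^b(Y_0)
\end{align*}
between the special fibers, adjoint to each other on both sides,
such that the identity functors are direct summands of $\Psi_0 \Phi_0$ and $\Phi_0 \Psi_0$.
\end{prop}
\begin{proof}
By \cite{Orl} the equivalence is given by a kernel.
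Extend it to a bounded complex $\cP$ of coherent sheaves
on the regular scheme $Y \times_\Lambda Y'$,
and let $\Phi$ be the associated $\Lambda$-linear functor.
The two schemes have the same relative dimension $e$.
As their relative canonical bundles are trivial,
the functor $\Psi$ with kernel $\cP^\vee[e]$ is both right and left adjoint to $\Phi$.
Denote the units and counits by
\begin{align*}
\eta \colon \id \to \Psi \Phi, \quad \varepsilon \colon \Phi \Psi \to \id, \qquad
\eta' \colon \id \to \Phi \Psi, \quad \varepsilon' \colon \Psi \Phi \to \id.
\end{align*}
The linear endomorphisms of either identity functor form the ring $\Lambda$.
So $\varepsilon' \eta = a$ and $\varepsilon \eta' = b$ for some $a, b \in \Lambda$.
Over the fraction field all four transformations are invertible,
and we have $\varepsilon' = a \eta^{-1}$ and $\eta' = b \varepsilon^{-1}$.
There the triangle identities give
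\begin{align*}
\id_\Phi = \Phi \varepsilon' \circ \eta' \Phi
= a b \left( \varepsilon \Phi \circ \Phi \eta \right)^{-1}
= a b \cdot \id_\Phi.
\end{align*}
Hence $ab = 1$, so $a$ and $b$ are units of $\Lambda$.
Thus $\eta$ and $\eta'$ are split injections,
and they remain so on the special fibers.
\end{proof}

\begin{rmk}
The proof applies to every extension $\cP$ of the kernel,
so it cannot show that the complementary summands vanish.
We do not know whether $Y_0$ and $Y'_0$ are always derived-equivalent.
By Theorem \ref{thm:main}, a proof in dimension at least four would have to use more
than the smoothness, properness and Calabi--Yau property of the two categories.
\end{rmk}

\end{document}
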